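\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Efficient Inference for Value-Added and Many-Instrument Regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How precisely can the regression of an outcome on latent value-added be estimated when each unit is measured only a few times? We answer this question with no parametric assumption on the noise, whose distribution may differ across units and depend on value-added. The analysis also covers instrumental variables regressions with many group-level instruments. We show that the only valid moment conditions are leave-one-out ones, and we find the semiparametric efficiency bound and the optimal instrument. In a benchmark case, this instrument is the nonparametric posterior mean of value-added given the unit's other measurements. A single estimator attains the bound when the number of measurements is fixed, when it grows at any rate, and when the signal weakens as it grows. Its ordinary clustered standard errors are valid in all three cases. Relative to it, the efficiency of common-weight shrinkage and of jackknife instrumental variables can be arbitrarily close to zero.
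\end{abstract}

\noindent\texttt{Key words:} empirical Bayes, value-added, errors in variables, many instruments, semiparametric efficiency.

\smallskip
\noindent\texttt{JEL classification codes:} C14, C26.

\section{Introduction}

Empirical work on teachers, schools, hospitals and judges often has two steps. A latent effect, or value-added, is estimated for each of $n$ units from $J$ noisy measurements, and an outcome is then regressed on the estimates \citep[e.g.][]{cfr}. \citet{xie} shows that a suitable linear shrinkage estimate can be treated as the true effect when $J$ is at least of order $\sqrt n$. The resulting coefficient is as precise as the one from the infeasible regression on true value-added. This is possible because the error in each estimated effect vanishes in that regime.

In applications, this error is often comparable to the dispersion of the effects. The infeasible regression is then out of reach, and two questions remain: what precision can be attained, and which use of shrinkage attains it? The same questions arise in instrumental variables (IV) regressions that use many group indicators as instruments, as in judge designs. To our knowledge, existing answers for fixed $J$ either assume normal noise or compare estimators within a prescribed class.

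This paper answers both questions when every unit has its own unknown noise distribution. That distribution may be related in any way to the unit's value-added and to its number of measurements. There are three main results.

First, we describe all valid moment conditions. Each is a sum of residuals multiplied by instruments, where the instrument for a residual is an arbitrary function of the unit's \emph{other} measurements. Leaving one observation out is therefore the only way of removing the bias under these assumptions.

Second, we derive the efficiency bound for fixed $J$. It is a local asymptotic minimax bound, so it applies to every estimator. The optimal instrument solves a linear integral equation whose right side is the leave-one-out posterior mean of value-added. When the structural error is independent of the remaining randomness, the posterior mean is itself the solution. This gives empirical Bayes methods a definite role in downstream regressions: they should supply the instrument.

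Third, we construct an estimator that attains the bound. It needs no smoothness assumptions, no deconvolution and no sample splitting. It is a just-identified IV regression, and standard errors clustered by unit are valid without any correction for having learned the instrument. The same estimator is efficient if $J\to\infty$ at any rate, in which case it reaches the bound of \citet{chamberlain} for observed types. It is also efficient in a many-weak-instrument regime where signal and noise stay comparable. There it is strictly more precise than limited information maximum likelihood (LIML).

Our assumptions and those of \citet{xie} are not nested. We drop the independence of noise and value-added and the growth condition on $J$. In return we assume bounded value-added and a linear conditional mean, where that paper requires only an uncorrelated error. Some such restriction is needed for shrinkage to help. \citet{cgk} show, for normal noise with known variances, that an unrestricted projection coefficient has essentially one regular estimator. Our results are asymptotic in $n$, and we do not study how quickly the bound is approached.

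\paragraph{Related Literature}
With normal errors, efficient estimation in the errors-in-variables model was solved by \citet{bickelritov}; see also \citet{vdv96}. \citet{hahn} studies the efficiency bound with many instruments and normal errors. \citet{chioda} and \citet{kolesar} establish optimality properties of LIML among invariant procedures, and \citet{chamberlainimbens} model the first-stage coefficients as random effects. Jackknife estimators dispense with normality and homoskedasticity \citep{aik,devereux,hausman}, but their instruments are linear in the other observations. \citet{laan} develop jackknife estimators and efficiency theory for functionals of a nonparametric structural function with many discrete instruments. Our concern is the exact bound for a finite-dimensional coefficient when groups stay small, which in general requires nonlinear instruments.

The first result builds on \citet{hoeffding}. He showed that, for i.i.d.\ samples from a sufficiently large family defined by moment restrictions, symmetric unbiased estimators of zero have the leave-one-out form. We need a square-integrable version under one mixture of unknown laws, with an instrument that does not depend on the latent type. We also need it for a unit-level outcome and for observations that are not identically distributed. \citet{bonhomme} and \citet{arganaraz} characterize moments in models with unobserved heterogeneity through operator equations, which in our model can be solved explicitly. \citet{hristache} study observable moment restrictions with non-nested conditioning variables. Our lower bound shows that the latent structure adds no information to the leave-one-out restrictions of this type.

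Learning a posterior mean by regressing one replicate on the others is the idea of \citet{aurora}, who use it to estimate the individual effects. Our estimator uses the regularized weighting of \citet{carrasco}.

\paragraph{Outline}
Section~\ref{sec:setup} sets out the model. Section~\ref{sec:main} presents the moment conditions, the bound and the estimator. Section~\ref{sec:linear} interprets the bound and compares it with linear methods. Section~\ref{sec:conc} concludes. Proofs and supporting lemmas are in the appendices.

\section{Setup}\label{sec:setup}

Units $i=1,\dots,n$ are i.i.d., and we usually suppress $i$. A unit has observed characteristics $S$, which include its number of measurements $J$ and its controls. It also has a latent type $\omega$, which includes $S$ and takes values in a standard Borel space. We consider two sampling designs.

\paragraph{Design U (unit-level outcome)}
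Given $\omega$, the outcome $Y$ and the measurements $X_1,\dots,X_J$ are independent. The $X_j$ are identically distributed with mean $\theta$, and
\[
\E[Y\mid\omega]=\beta\theta+W'\gamma .
\]
For example, $\theta$ is a teacher's value-added, $X_j$ is the score of student $j$, and $Y$ is a later outcome measured on other students. We put $Y_j=Y$, $W_j=W$ and $Z_j=X_j$.

\paragraph{Design P (paired outcomes)}
Given $\omega$, the pairs $Z_j=(Y_j,X_j)$ are independent but need not be identically distributed. With $\theta_j=\E[X_j\mid\omega]$,
\[
\E[Y_j\mid\omega]=\beta\theta_j+W_j'\gamma .
\]
Dependence between $Y_j$ and $X_j$ is unrestricted. This design covers test scores and earnings of the same students. It also covers IV regression, where a unit is a judge or a court, $X_j$ is an endogenous treatment and $\theta_j$ is the first stage.

\medskip
In both designs the controls include a constant. Write $b=(\beta,\gamma')'\in\R^d$, $D_j=(X_j,W_j')'$, $\bar D_j=\E[D_j\mid\omega]$ and $m_j=Y_j-D_j'b$. Let $Z_{-j}=(Z_l)_{l\ne j}$. Both designs imply
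\begin{equation}\label{eq:loo}
\E[m_j\mid\omega,Z_{-j}]=0 .
\end{equation}
Let $O$ be the observed data of one unit and $P$ its law. Let $v_j=\Var(Y\mid\omega)$ in Design U and $v_j=\Var(m_j\mid\omega)$ in Design P. We drop the index $j$ from quantities that do not depend on it.

\begin{assumption}\label{as:class}
For a constant $C$, almost surely:
\begin{enumerate}
\item $J\ge2$, $\|b\|\le C$ and $\|W_j\|\le C$.
\item $\E[Y_j^4+X_j^4\mid\omega]\le C$.
\item $v_j\ge1/C$.
\end{enumerate}
\end{assumption}

For the design under study, $\cP(C)$ is the set of laws, with their coefficients $b$, that satisfy Assumption~\ref{as:class}. The distribution of types is otherwise unrestricted. The next assumption describes the law at which the fixed-$J$ bound is computed. Let $Q_{\omega,j}$ be the law of $Z_j$ given $\omega$.

\begin{assumption}\label{as:fixed}
\begin{enumerate}
\item $J\le\bar J$ for a constant $\bar J$.
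\item There are $c>0$ and probability laws $\nu_{S,j}$, depending measurably on $S$, with $Q_{\omega,j}\ge c\,\nu_{S,j}$. In Design P, $\int m_j^2\,d\nu_{S,j}\ge c$. In Design U, $\nu_{S,j}$ is the same for all $j\ge1$, $\Var(X_j\mid\omega)>0$, and the law of $Y$ given $\omega$ dominates $c\,\nu_{S,0}$ for a law $\nu_{S,0}$ with variance at least $c$.
\item There is no $a\neq0$ with $\E[a'D_j\mid S,Z_{-j}]=0$ for all $j\le J$.
\end{enumerate}
\end{assumption}

Assumption~\ref{as:fixed}.2 is an overlap condition: the distributions of different types share a common component. It holds if their densities are bounded below on a common open set. It also holds for discrete data with cell probabilities bounded away from zero. Assumption~\ref{as:fixed}.3 is instrument relevance. Suppose the measurements are identically distributed given $\omega$ and the controls are unit-level. Then $\E[a'D_1\,a'D_2]=\E[(a'\bar D)^2]$, so relevance is just the rank condition for the infeasible regression.

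\section{Shrinkage Estimators as Instruments}\label{sec:main}

\subsection{Leave-One-Out Moments}

An \emph{instrument} is a list $h=(h_j)_{j\le J}$ of square-integrable functions $h_j=h_j(S,Z_{-j})$. Define
\[
Th=\frac1J\sum_{j=1}^J m_jh_j,\qquad G(h)=\E\Big[\frac1J\sum_{j=1}^J D_jh_j\Big].
\]
By \eqref{eq:loo}, $Th$ has mean zero, and $-G(h)$ is the derivative of this moment in $b$. Our first result says that there are no other moments.

\begin{theorem}\label{thm:moments}
Suppose Assumptions~\ref{as:class}, \ref{as:fixed}.1 and \ref{as:fixed}.2 hold, and let $\psi\in L^2(P)$. In Design U, suppose also that $\beta\ne0$ and that $\psi$ is symmetric in $X_1,\dots,X_J$. The following are equivalent:
\begin{enumerate}
\item $\E_{P'}\psi=0$ for every $P'\in\cP(2C)$ that has coefficient $b$ and a bounded density with respect to $P$.
\item $\psi=Th$ for some instrument $h$.
\end{enumerate}
\end{theorem}

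Symmetry costs nothing in Design U, since the order of the measurements carries no information. Suppose an estimator is asymptotically linear and is regular along the paths $(1-t)P+tP'$. By Le Cam's third lemma, its influence function satisfies the first condition. After symmetrization in Design U, every such estimator is therefore asymptotically a leave-one-out IV estimator.

\subsection{Efficiency Bound}

Define the matrix $\I$ and the scalar $V$ by
\begin{equation}\label{eq:info}
a'\I a=\sup_h\big\{2a'G(h)-\E[(Th)^2]\big\}\quad(a\in\R^d),\qquad V=(\I^{-1})_{11}.
\end{equation}
Let $\cN_\epsilon$ consist of the pairs $(P',b')$ in $\cP(2C)$ that have $J\le\bar J$, $\|b'-b\|\le\epsilon$, and total variation distance at most $\epsilon$ from $P$. Throughout, $L$ is a bounded continuous loss function that is nondecreasing in $|x|$.

\begin{theorem}\label{thm:bound}
Suppose Assumptions~\ref{as:class} and \ref{as:fixed} hold.
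\begin{enumerate}
\item There is an $\R^d$-valued instrument $h^*$ that solves
\begin{equation}\label{eq:normal}
\E[m_j\,Th^*\mid S,Z_{-j}]=\E[\bar D_j\mid S,Z_{-j}],\qquad j\le J,
\end{equation}
and $\I=\E[(Th^*)(Th^*)']$ is positive definite.
\item For every sequence of estimators $\tilde\beta$ and every $\epsilon>0$,
\begin{equation}\label{eq:lam}
\liminf_{n\to\infty}\ \sup_{(P',b')\in\cN_\epsilon}\E_{P'}L\big(\sqrt n(\tilde\beta-\beta')\big)\ \ge\ \E L\big(N(0,V)\big).
\end{equation}
\end{enumerate}
If, in Design P, the controls are unit-level and the pairs are identically distributed given $\omega$, then \eqref{eq:lam} remains true when $P'$ is required to have these properties.
\end{theorem}

The right side of \eqref{eq:normal} contains the posterior mean of value-added given the other measurements. On the left side, the $j$th term of $Th^*$ produces the usual weighting by the residual variance. The other terms account for the fact that observation $j$ also enters the instruments of its neighbors.

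\begin{remark}
Theorem~\ref{thm:bound} does not require the true type distribution to be rich. For instance, it applies when all noise happens to be normal. A researcher who does not know this must guard against a small fraction of units with other noise laws, and the proof uses such units to build the least favorable model.
\end{remark}

\subsection{An Efficient Estimator}\label{sec:est}

Let $\mathcal F$ be the countable set of rational linear combinations of indicators of rectangles with rational or infinite endpoints. If $S$ has variable length, pad it with zeros and let each rectangle restrict finitely many coordinates. Enumerate all pairs $(g_p,f_p)$, $p\ge1$, of such functions of $(j,S)$ and $(l,S,z)$ respectively. Put
\[
\hat f_{pj}=\frac1J\sum_{l\ne j}f_p(l,S,Z_l),\qquad w_p=\frac{2^{-p}}{(1+\|g_p\|_\infty)(1+\|f_p\|_\infty)} .
\]
Take any sequence $p_n\to\infty$, and let the vector $\varphi_j$ stack
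\[
w_p\,g_p(j,S)\big(\cos\hat f_{pj},\ \sin\hat f_{pj},\ \cos(\sqrt J\hat f_{pj}),\ \sin(\sqrt J\hat f_{pj})\big),\qquad p\le p_n .
\]
Each entry is a function of $(S,Z_{-j})$. Define
\[
\Phi_i(b)=\frac1{J_i}\sum_j\varphi_{ij}(Y_{ij}-D_{ij}'b),\qquad
\hat G=\frac1n\sum_i\frac1{J_i}\sum_j\varphi_{ij}D_{ij}' .
\]
The estimator has three steps.
\begin{enumerate}
\item Let $\tilde b$ minimize $\|\sum_i\Phi_i(b)\|$, and put $\hat\Sigma=n^{-1}\sum_i\Phi_i(\tilde b)\Phi_i(\tilde b)'$.
\item Put $\hat H=\big(\hat\Sigma+n^{-1/5}\,\mathrm{tr}(\hat\Sigma)I\big)^{-1}\hat G$ and $\hat h_{ij}=\hat H'\varphi_{ij}$.
\item Run the IV regression of $Y_{ij}$ on $D_{ij}$ with instruments $\hat h_{ij}$ and weights $1/J_i$.
\end{enumerate}
Let $\hat\beta$ be the coefficient on $X_{ij}$ in the last step. Let $\widehat{\mathrm{se}}$ be its usual standard error, clustered by unit, computed as if $\hat h_{ij}$ were data.

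\begin{theorem}\label{thm:est}
Suppose Assumptions~\ref{as:class} and \ref{as:fixed} hold. Under any sequence $(P_n',b_n')\in\cN_{\epsilon_n}$ with $\epsilon_n\to0$,
\[
\frac{\hat\beta-\beta_n'}{\widehat{\mathrm{se}}}\to_dN(0,1),\qquad n\,\widehat{\mathrm{se}}^2\le V+o_p(1).
\]
Under $P$ itself, $\sqrt n(\hat\beta-\beta)\to_dN(0,V)$. Moreover,
\[
\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\sup_{(P',b')\in\cN_\epsilon}\E_{P'}L\big(\sqrt n(\hat\beta-\beta')\big)=\E L\big(N(0,V)\big).
\]
\end{theorem}

Thus $V$ is the exact local minimax variance, and $\hat\beta\pm z_{1-\alpha/2}\widehat{\mathrm{se}}$ is a valid confidence interval with as few as two measurements per unit. No convergence rate for the instrument is needed, because every instrument gives a moment with mean exactly zero.

\subsection{Many Measurements}

The estimator does not have to be told which asymptotic approximation is appropriate. We now consider two regimes with growing $J$, and write $P_n$ for the law of one unit.

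\begin{assumption}\label{as:large}
Every unit has $J=J_n\to\infty$ measurements, with common law $Q_\omega$ given $\omega$. Controls are unit-level, $b$ is fixed, and Assumption~\ref{as:class} holds. One of the following also holds.
\begin{enumerate}
\item \emph{Fixed signal.} The type is $\omega=(W,Q_\omega)$. Its law, and in Design U the law of $Y$ given $\omega$, do not depend on $n$. The matrix $\E[\bar D\bar D']$ is nonsingular.
\item \emph{Weak signal.} The design is P, $W=1$, and $dQ_\omega=(1+k_\omega/\sqrt J)\,dQ_0$. Here $Q_0$ and the law of $k_\omega$ do not depend on $n$, $k_\omega$ is uniformly bounded, and $Q_0m=Q_0k_\omega=Q_0(k_\omega m)=0$. The variable $\pi=Q_0(k_\omega X)$ has positive variance.
\end{enumerate}
\end{assumption}

Here $Qf=\int f\,dQ$. In the first case, identifying the type with $(W,Q_\omega)$ loses no generality, since the model continues to hold for this coarser type. The second case is the many-weak-instrument regime with concentration parameter proportional to the number of instruments. Value-added is $\theta=x_0+\pi/\sqrt J$ with $x_0=Q_0X$, so the reliability of a unit mean stays strictly between zero and one.

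With a fixed signal, define $\I=\E[\bar D\bar D'/v]$ and $V=(\I^{-1})_{11}$. With a weak signal, let $\xi$ be a process indexed by $L^2(Q_0)$ that, given $\omega$, is Gaussian with mean $Q_0(k_\omega f)$ and covariance $\mathrm{Cov}_{Q_0}(f,f')$. With $\sigma^2=Q_0m^2$ and $\Pi=(\pi,1)'$, define
\begin{equation}\label{eq:weak}
\I=\frac{\E\big[\E[\Pi\mid\xi]\,\E[\Pi\mid\xi]'\big]}{\sigma^2},\qquad V=(\I^{-1})_{11}=\frac{\sigma^2}{\Var(\E[\pi\mid\xi])}.
\end{equation}
The denominator is positive because $\mathrm{Cov}(\pi,\xi(X))=\Var(\pi)$.

The rate $\varrho_n$ and a matrix $N_n$ that scales the coefficients are as follows:
\begin{center}
\begin{tabular}{lll}
\hline
Regime & $\varrho_n$ & $N_nt$\\ \hline
Fixed signal, Design U & $\sqrt n$ & $t$\\
Fixed signal, Design P & $\sqrt{nJ}$ & $t/\sqrt J$\\
Weak signal & $\sqrt n$ & $(t_1,\ t_2/\sqrt J-x_0t_1)'$\\ \hline
\end{tabular}
\end{center}
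Let $\cN_{n,\epsilon}$ consist of the pairs in $\cP(2C)$ that have $J=J_n$, $\|N_n^{-1}(b'-b)\|\le\epsilon$, and total variation distance at most $\epsilon$ from $P_n$. With a weak signal we also require $\sqrt J|\theta_j-x_0|\le2\sup|\pi|$.

\begin{theorem}\label{thm:large}
Under Assumption~\ref{as:large}, the lower bound \eqref{eq:lam} and all conclusions of Theorem~\ref{thm:est} hold, with $\sqrt n$, $P$ and $\cN_\epsilon$ replaced by $\varrho_n$, $P_n$ and $\cN_{n,\epsilon}$.
\end{theorem}

There is no condition on how fast $J_n$ grows. In Design U with a fixed signal, $V$ is the variance of infeasible weighted least squares on true value-added. It equals the variance of infeasible OLS when $v$ is constant and is never larger.

\section{Comparison with Linear Shrinkage}\label{sec:linear}

The bound can be expressed through posterior means. Consider Design P with a common $J$, unit-level controls and identically distributed pairs. Let $\mathcal G_k=\sigma(S,Z_1,\dots,Z_k)$ and
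\[
\mathcal R_k=\E\left[\frac{\E[\bar D\mid\mathcal G_k]\,\E[\bar D\mid\mathcal G_k]'}{\E[v\mid\mathcal G_k]}\right].
\]
Call an instrument \emph{linear} if each $h_j$ is the same affine function of the mean of $Z_{-j}$.

\begin{proposition}\label{prop:post}
In this setting, under Assumptions~\ref{as:class} and \ref{as:fixed}:
\begin{enumerate}
\item $\sum_{k=0}^{J-1}\mathcal R_k\preceq\I\preceq J\,\mathcal R_{J-1}$.
\item Suppose $W=1$ and, for some $\rho$, the $m_j$ are i.i.d.\ with variance $\sigma^2$ and independent of $\omega$ and of all $\tilde X_l=X_l-\rho m_l$. Then $h_j^*=J\,\E[\bar D\mid\tilde X_{-j}]/\sigma^2$, and
\[
V=\frac{\sigma^2}{J\,\Var(\E[\theta\mid\tilde X_{-1}])}.
\]
The smallest variance attainable with linear instruments is given by the same formula, with the posterior mean replaced by the best linear predictor.
\end{enumerate}
\end{proposition}

In the second case, the relative efficiency of the best linear instrument is the ratio of the linear to the nonparametric $R^2$ for predicting value-added. Any gain in prediction from nonparametric shrinkage passes one for one into the precision of the downstream coefficient.

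The jackknife estimator of \citet{aik} uses a linear instrument. So does, to first order, the regression on bias-corrected common-weight shrinkage estimates in Design U with a common $J$. The loss from this restriction has no bound, even with normal noise.

\begin{proposition}\label{prop:gain}
Fix $J\ge2$ and $\beta$. In either design there are laws satisfying Assumptions~\ref{as:class} and \ref{as:fixed}, with homoskedastic normal errors, at which the ratio of $V$ to the smallest variance attainable with linear instruments is arbitrarily close to zero.
\end{proposition}

\begin{remark}
With a weak signal, let $\tilde X$ be the residual from projecting $X$ on $m$ under $Q_0$, and let $\tilde\sigma^2$ be its variance. Replacing $\E[\pi\mid\xi]$ in \eqref{eq:weak} by the best linear predictor from $\xi(\tilde X)$ gives $\sigma^2\{\Var(\pi)+\tilde\sigma^2\}/\Var(\pi)^2$. This is the many-instrument variance of LIML \citep{bekker}. Under Assumption~\ref{as:large}.2 the posterior mean is bounded and the linear predictor is not, so $V$ is strictly smaller.
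\end{remark}

\section{Conclusion}\label{sec:conc}

With few measurements per unit and unknown noise distributions, the information about a value-added regression is exhausted by leave-one-out moments. The optimal instrument is determined by posterior means. It can be learned without smoothness assumptions, and it can be used in a standard IV regression with clustered standard errors. The same procedure remains efficient when the number of measurements grows. Two cases are left open: signals so weak that reliability tends to zero, and designs in which mobility links all units into one network.

\appendix
\section{Proofs of Main Results}

Constants $K$ do not depend on $n$ or $\omega$. Inner products $\ip{\cdot}{\cdot}$ are taken under the conditional law given $\omega$. The three lemmas used below are in Appendix~\ref{sec:lemmas}.

\subsection{Paths Through the Model}

Let $u_j=Y-\E[Y\mid\omega]$ in Design U and $u_j=m_j$ in Design P. Let $\tau$ clip its argument to $[-M,M]$, and put
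\[
r_j=\frac{\tau(u_j)-\E[\tau(u_j)\mid\omega]}{\E[u_j\tau(u_j)\mid\omega]} .
\]
For large $M$, Assumption~\ref{as:class} makes $r_j$ uniformly bounded, with $\E[r_j\mid\omega]=0$ and $\E[r_ju_j\mid\omega]=1$. As $M\to\infty$, $\E[(r_j-u_j/v_j)^2\mid\omega]\to0$ uniformly in $\omega$.

For small $t\in\R^d$, define a law $P_t$ as follows, keeping the distribution of $\omega$. In Design U, multiply the conditional law of $Y$ by $1+t'\bar Dr$. In Design P, multiply each $Q_{\omega,j}$ by $1+\chi_jr_j$, where
\begin{equation}\label{eq:tilt}
\chi_j=\frac{t'\bar D_j}{1-t'\E[r_jD_j\mid\omega]} .
\end{equation}
Then $\E[(1+\chi_jr_j)(m_j-t'D_j)\mid\omega]=0$. In both designs, $P_t$ belongs to the model and has coefficient $b+t$.

Put $s^r=\bar Dr$ in Design U and $s^r=\sum_j\bar D_jr_j$ in Design P. Define $s^c$ in the same way with $u_j/v_j$ in place of $r_j$. Conditional independence gives
\begin{equation}\label{eq:score}
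G(h)=\E[s^r\,Th]=\E[s^c\,Th].
\end{equation}
Indeed, in Design P the term $r_lm_jh_j$ has conditional mean zero for $l\neq j$, and conditional mean $\E[h_j\mid\omega]$ for $l=j$. Design U is immediate. For bounded $J$, we have $dP_t/dP=1+t's+O(\|t\|^2)$ uniformly, where $s=\E[s^r\mid O]$ is bounded.

\subsection{Proofs for the Moments and the Bound}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
The second condition implies the first by \eqref{eq:loo} under $P'$. Assume the first. Fix a Borel version of $\psi$, and discard the null set of types with $\E[\psi^2\mid\omega]=\infty$. Let $\mathcal F_0$ be the functions in $\mathcal F$ of a single observation. This set is countable and dense in $L^2(Q)$ for every law $Q$.

\emph{Design P.} For $f\in\mathcal F_0$, put
\[
k_j[f]=f-\ip f1-\ip f{m_j}r_j .
\]
This function is bounded uniformly in $\omega$. The map $f\mapsto k_j[f]$ is a bounded projection onto $\{1,m_j\}^\perp$, so the functions $k_j[f]$ are dense in that space.

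Take a set $A$ of types with positive probability, functions $f_j\in\mathcal F_0$ and small rationals $t_j$. Condition on $\omega\in A$, and multiply $Q_{\omega,j}$ by $1+t_jk_j[f_j]$. The resulting law is in $\cP(2C)$, has coefficient $b$, and has a bounded density with respect to $P$. We call it a \emph{test law}. Since $A$ is arbitrary, for almost every $\omega$,
\[
\Big\langle\psi,\ \bigotimes_j\big(1+t_jk_j[f_j]\big)\Big\rangle=0,
\]
simultaneously for the countably many choices of $(f_j,t_j)$. The left side is a polynomial in the $t_j$, so all its coefficients vanish. By linearity and density,
\begin{equation}\label{eq:perp}
\ip\psi{g_1\otimes\dots\otimes g_J}=0\quad\text{whenever }\ip{g_j}{m_j}=0\text{ for all }j .
\end{equation}
Lemma~\ref{lem:div} with $e_j=m_j$ now gives $\psi=\sum_jm_jh_j$. The formula for $h_j$ involves only $\psi$, $b$ and the laws $\nu_{S,l}$, so $h_j$ depends on $\omega$ only through $S$. Also $\E[h_j^2\mid\omega]\le K\,\E[\psi^2\mid\omega]$. Thus $Jh$ is the required instrument.

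If the pairs are identically distributed and $\psi$ is symmetric, test laws with a common $(f_j,t_j)$ suffice. They give $\ip\psi{g^{\otimes J}}=0$ for all $g\perp m$, by scaling and continuity. Polarization then gives \eqref{eq:perp}.

\emph{Design U.} Write $x$ and $y$ for the coordinate functions. For $f_0,f_1\in\mathcal F_0$, put $k=f_1-\ip{f_1}1$ and $l=f_0-\ip{f_0}1-\ip{f_0}ur$. The test laws now condition on $\omega\in A$, multiply the law of each $X_j$ by $f=1+t_1k$, and multiply the law of $Y$ by
\[
g=1+t_1\beta\ip kx\,r+t_0l .
\]
The mean of $X_j$ changes by $t_1\ip kx$ and the mean of $Y$ by $\beta$ times this amount, so the coefficient is still $b$. As before, for almost every $\omega$ we obtain $\ip\psi{g\otimes f^{\otimes J}}=0$ for all real $t_0,t_1$, all $k\perp1$ and all $l\perp\{1,y\}$.

The coefficient of $t_0$ shows that $\ip\psi{l\otimes f^{\otimes J}}=0$ whenever $\ip f1=1$. By scaling and continuity this holds for every $f$. Since $\psi$ is symmetric, polarization shows that $\psi$ is affine in $y$:
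\[
\psi=(y-W'\gamma)B-A_0,
\]
where $B$ and $A_0$ are symmetric functions of the measurements. They can be computed by least squares in $y$ under $\nu_{S,0}$. Hence they depend on $\omega$ only through $S$, and $\E[A_0^2+B^2\mid\omega]\le K\,\E[\psi^2\mid\omega]$.

Setting $t_0=0$ gives $\ip{A_0}{f^{\otimes J}}=\beta\ip fx\ip B{f^{\otimes J}}$ whenever $\ip f1=1$. By scaling and continuity, for all square-integrable $f$,
\begin{equation}\label{eq:homog}
\ip f1\ip{A_0}{f^{\otimes J}}=\beta\ip fx\ip B{f^{\otimes J}} .
\end{equation}
Because $X_j$ is not degenerate, the functions with $\ip fx\ne0$ are dense in $\{1\}^\perp$. Since $\beta\ne0$, it follows that $\ip B{f^{\otimes J}}=0$ for all $f\perp1$. Polarize, apply Lemma~\ref{lem:div} with $e_j=1$, and average over permutations. This gives
\[
B=\frac1J\sum_jh(S,X_{-j})
\]
for a symmetric square-integrable $h$. Then $\ip B{f^{\otimes J}}=\ip f1\ip h{f^{\otimes(J-1)}}$, and \eqref{eq:homog} yields $\ip{A_0}{f^{\otimes J}}=\beta\ip fx\ip h{f^{\otimes(J-1)}}$. By polarization, $A_0=\beta J^{-1}\sum_jX_jh(S,X_{-j})$. Therefore $\psi=Th$.
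\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
\emph{Step 1: the optimal instrument.} Let $\mathcal M$ be the closure of the range of $T$ in $L^2(P)$. Let $\psi^*$ be the coordinatewise projection of $s$ onto $\mathcal M$. By \eqref{eq:score}, the supremum in \eqref{eq:info} equals $\E[(a'\psi^*)^2]$. It is zero only if $a'G(h)=0$ for all $h$, so Assumption~\ref{as:fixed}.3 makes $\I$ positive definite.

In Design P, $\psi^*$ satisfies the first condition of Theorem~\ref{thm:moments}, which is preserved under $L^2(P)$ limits. So $\psi^*=Th^*$.

In Design U, $s$ is symmetric and $\mathcal M$ is invariant under permutations of the measurements, so $\psi^*$ is symmetric. Averaging $Th$ over permutations replaces $h$ by a common symmetric function. It leaves $G(h)$ unchanged and does not increase $\E[(Th)^2]$. For such $h$,
\[
\E[h_1h_2\mid\omega]=\E\big[\E[h_1\mid\omega,X_3,\dots,X_J]^2\mid\omega\big]\ge0,
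\]
and therefore
\begin{equation}\label{eq:coercive}
\E[(Th)^2\mid\omega]\ge v\,\E\Big[\Big(\frac1J\sum_jh_j\Big)^2\Bigm|\omega\Big]\ge\frac{\E[h_1^2\mid\omega]}{C\bar J}.
\end{equation}
The symmetric part of the range is thus closed, for every $\beta$, and again $\psi^*=Th^*$.

In both designs, $\E[(Th^*)(Th)]=G(h)$ for all $h$, which is \eqref{eq:normal}.

\emph{Step 2: nuisance directions.} In Steps 2 and 3, assume $\beta\ne0$ if the design is U. Let $\mathcal T$ be the closed span of the functions $dP'/dP-1$ over the test laws $P'$. Then $\mathcal T\perp\mathcal M$. Let $\psi$ be the residual from projecting a coordinate of $s-\psi^*$ onto $\mathcal T$. It has mean zero under $P$ and under every test law, and it is symmetric in Design U. The proof of Theorem~\ref{thm:moments} gives $\psi\in\mathcal M$. But $\psi\perp\mathcal M$, so $\psi=0$.

Hence, for each $\eta>0$, there are test laws $P^1,\dots,P^q$ with bounded densities $\ell_k=dP^k/dP$, and vectors $a_k\in\R^d$, such that
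\begin{equation}\label{eq:approx}
\Big\|s-\sum_ka_k(\ell_k-1)-\psi^*\Big\|_{L^2(P)}\le\eta .
\end{equation}

\emph{Step 3: a least favorable model.} A test law can be mixed into $P$ only with a nonnegative weight. We therefore first move slightly into the interior of the model. Let $P_t^k$ be the path through $P^k$ constructed in \eqref{eq:tilt} and the lines before it, with score $s^k$. For small $\delta>0$, define
\[
P_{\delta,t}=\Big(1-\sum_k(\delta-t'a_k)\Big)P_t+\sum_k(\delta-t'a_k)P^k_t .
\]
For $t$ small relative to $\delta$, the weights are positive. Every component has coefficient $b+t$, so the mixture belongs to the model once the component label is added to the type. Taking all tilts small enough, it lies in $\cP(2C)$, and in $\cN_\epsilon$ for small $\delta$ and $t$. Its density with respect to $P$ is
\[
1+\delta\sum_k(\ell_k-1)+t'\Big[(1-q\delta)s+\delta\sum_k\ell_ks^k-\sum_ka_k(\ell_k-1)\Big]+O(\|t\|^2),
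\]
uniformly in the data. Lemma~\ref{lem:lam} therefore applies at $P_{\delta,0}$. As $\delta\to0$, the information at that point converges to the covariance matrix of $s-\sum_ka_k(\ell_k-1)$. By \eqref{eq:approx}, this is within $O(\eta)$ of $\I$. Letting $\delta\to0$ and then $\eta\to0$ proves \eqref{eq:lam}.

For the last sentence of the theorem, use only test laws with a common tilt. Then $s$, $\psi^*$ and the residual in Step 2 are symmetric. All the laws constructed have identically distributed pairs, and the argument is unchanged.

\emph{Step 4: Design U with $\beta=0$.} Take small $t$ with $t_1\ne0$, and apply the preceding steps at $P_t$. This law satisfies the assumptions with slightly different constants. Its density is $1+O(\|t\|)$ uniformly. So replacing $(P,b)$ by $(P_t,b+t)$ changes $\E[(Th)^2]$ by at most $K\|t\|\,\E[h_1^2]$ and $G(h)$ by at most $K\|t\|(\E[h_1^2])^{1/2}$, for symmetric $h$. By \eqref{eq:coercive}, the matrix in \eqref{eq:info} at $P_t$ converges to $\I$ as $t\to0$. This proves \eqref{eq:lam} at $P$.
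\end{proof}

\subsection{Proofs for Asymptotic Normality and Inference}

\begin{proof}[Proof of Theorems~\ref{thm:est} and \ref{thm:large}]
For fixed $J$, put $N_n=I$ and $P_n=P$. Put $\kappa_n=\sqrt J$ in Design P with growing $J$, and $\kappa_n=1$ otherwise. Under $(P_n',b_n')$, define
\[
\Phi=\frac{\kappa_n}J\sum_j\varphi_j(Y_j-D_j'b_n'),\qquad \Gamma=\frac{\kappa_n}J\sum_j\varphi_jD_j'N_n .
\]
The estimator is unchanged when its moments are multiplied by a scalar, and it is equivariant under affine changes of the coefficient. So $\hat b=b_n'+N_n\hat t$, where $\hat t$ is the estimator of Lemma~\ref{lem:gmm}. We check the conditions of that lemma. Note that $\E\Phi=0$ by \eqref{eq:loo}.

\emph{Step 1: conditions (i) and (ii).} The vectors $\varphi_j$ are uniformly bounded, which gives (i) when $\kappa_n=1$. Otherwise let $\hat f_p=J^{-1}\sum_lf_p(l,S,Z_l)$, so that $|\hat f_{pj}-\hat f_p|\le\|f_p\|_\infty/J$. Let $m_j$ be the residual at $b_n'$. Each of the four coordinates of $\Phi$ with index $p$ is at most
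\[
w_p\Big|\frac1{\sqrt J}\sum_jg_p(j,S)m_j\Big|+w_p\|g_p\|_\infty\|f_p\|_\infty\frac1J\sum_j|m_j|
\]
in absolute value. Given $\omega$, the first sum has independent centered terms. The $L^4$ norm of the display is therefore at most $K2^{-p}$, and summing over $p$ bounds $\E\|\Phi\|^4$. With a weak signal, the same argument applies to the first column of $\Gamma$, with $X_j-x_0$ in place of $m_j$, because its conditional mean is $O(J^{-1/2})$. The other columns of $\Gamma$ are bounded directly.

Condition (ii) follows from \eqref{eq:score} and the Cauchy--Schwarz inequality, since $\E\|N_n's^c\|^2\le K$ in every regime.

\emph{Step 2: condition (iii).} We have $N_n^{-1}(b_n'-b)\to0$, and the total variation distance between $P_n'$ and $P_n$ tends to zero. With the fourth-moment bounds, this implies that $\E\Gamma$ and $\E\Phi\Phi'$ differ from their values under $(P_n,b)$ by $o(1)$ in norm. It is therefore enough to check (iii) under $P_n$. We do so with finite linear combinations of the features, using complex exponentials as shorthand. We use the following consequence of the monotone class theorem: a family of unimodular functions that is closed under products and conjugation has dense span in the $L^2$ space of the $\sigma$-field it generates.

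\emph{Fixed $J$.} Let $g_p$ select one value of $(j,J)$. The functions $\exp(\ii\hat f_{pj})$ generate the $\sigma$-field of $(S,Z_{-j})$. Finite combinations of features thus approximate $h^*$ in $L^2$. Since $T$ and $G$ are continuous, (iii) follows.

\emph{Fixed signal.} Take $g_p=1$ and $f_p=f_p(W,z)$. A finite combination $h_j$ of the $\exp(\ii\hat f_{pj})$ converges in $L^4$ to the same combination $\zeta(\omega)$ of the $\exp(\ii Q_\omega f_p)$. Such functions $\zeta$ are dense in $L^2$ of the type. Each $h_j$ is within $K/J$ of the version that uses all $J$ measurements. Consequently
\[
\kappa_nTh-\zeta(\omega)\frac{\kappa_n}J\sum_jm_j\to0\quad\text{in }L^2 .
\]
It follows that $\kappa_n^2\E[(Th)^2]\to\E[v\zeta^2]$ and $\kappa_nN_n'G(h)\to\E[\bar D\zeta]$. Choosing a vector $\zeta$ close to $\bar D/v$ gives (iii).

\emph{Weak signal.} Take $g_p=1$ and $f_p=f(z)$, and put $\xi_n(f)=J^{-1/2}\sum_l(f(Z_l)-Q_0f)$. The instrument
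\[
h_j=\exp\big(\ii\xi_n(f)-\ii f(Z_j)/\sqrt J\big)=\exp\big(\ii\sqrt J(\hat f_{pj}-Q_0f)\big)
\]
is a combination of features with bounded coefficients. By Taylor expansion and the central limit theorem given $\omega$,
\[
\sqrt J\,Th\to_de^{\ii\xi(f)}\{\xi(m)-\ii Q_0(mf)\},\qquad \kappa_nN_n'G(h)\to\E[\Pi e^{\ii\xi(f)}].
\]
The convergence is joint over finitely many $f$, and second moments converge by Step 1. The limits are continuous in $f\in L^2(Q_0)$, so we may approximate any $f$ with $Q_0(mf)=0$.

Let $\xi^\perp$ be the restriction of $\xi$ to these $f$. Since $Q_0(k_\omega m)=0$, the variable $\xi(m)\sim N(0,\sigma^2)$ is independent of $(\omega,\xi^\perp)$. For a trigonometric polynomial $\zeta$ in $\xi^\perp$, the limiting variance is therefore $\sigma^2\E[\zeta^2]$ and the limiting derivative is $\E[\Pi\zeta]$. Choosing $\zeta$ close to $\E[\Pi\mid\xi^\perp]/\sigma^2=\E[\Pi\mid\xi]/\sigma^2$ gives (iii).

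\emph{Step 3: upper bounds.} Lemma~\ref{lem:gmm} now gives the normal limit of the $t$-statistic and $\varrho_n^2\widehat{\mathrm{se}}^2\le V+o_p(1)$. It also gives
\[
\limsup_n\E_{P_n'}L\big(\varrho_n(\hat\beta-\beta_n')\big)\le\E L\big(N(0,V)\big).
\]
This holds for every sequence with $\epsilon_n\to0$, so a diagonal argument gives the minimax upper bound. For fixed $J$, the matrix $\Omega_n$ of the lemma satisfies $\Omega_n\succeq\I^{-1}$ under $P$, by \eqref{eq:info}. Hence $\Omega_n\to\I^{-1}$. Together with Theorem~\ref{thm:bound}, this proves Theorem~\ref{thm:est}.

\emph{Step 4: information for growing $J$.} Let $\mathcal J_n$ be the covariance matrix of $\E[N_n's^c\mid O]$ under $P_n$. By \eqref{eq:score} and the Cauchy--Schwarz inequality, $\Omega_n\succeq\mathcal J_n^{-1}$. So Step 3 gives $\mathcal J_n\succeq\I-o(1)I$. We claim that $\mathcal J_n\to\I$, which also gives $\Omega_n\to\I^{-1}$ under $P_n$.

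With a fixed signal, Jensen's inequality gives $\mathcal J_n\preceq\Var(N_n's^c)=\I$, proving the claim.

With a weak signal, $v=\sigma^2+O(J^{-1/2})$ uniformly. So $\E[N_n's^c\mid O]$ differs from $\xi_n(m)\E[\Pi\mid O]/\sigma^2$ by $o(1)$ in $L^2$. Let $\ell_{n,k}=\prod_j(1+k(Z_j)/\sqrt J)$. Let $A_n$ and $B_n$ be the averages over $\omega$ of $\ell_{n,k_\omega}$ and $\Pi\ell_{n,k_\omega}$. With $\E_0$ denoting expectation under $Q_0^J$,
\[
\mathcal J_n=\sigma^{-4}\,\E_0[\xi_n(m)^2B_nB_n'/A_n]+o(1).
\]
For finitely many $k$, the variables $\xi_n(m)$ and $\ell_{n,k}$ converge jointly under $Q_0^J$ to $\xi_0(m)$ and $\exp(\xi_0(k)-Q_0k^2/2)$, where $\xi_0$ is the centered version of $\xi$. Also $\E_0[\ell_{n,k}\ell_{n,k'}]=(1+Q_0(kk')/J)^J$, so
\[
\E_0(\ell_{n,k}-\ell_{n,k'})^2\le K\|k-k'\|_{L^2(Q_0)}
\]
uniformly in $n$. The same bound holds in the limit. We may therefore approximate the law of $k_\omega$ by a finitely supported law. This shows that $(\xi_n(m),A_n,B_n)\to_d(\xi_0(m),A,B)$, where $A>0$ and $B$ are the corresponding Gaussian averages.

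We have $\|B_n\|\le KA_n$, and $\E_0A_n^4$ and $\E_0\xi_n(m)^4$ are bounded. Thus $\xi_n(m)^2B_nB_n'/A_n$ is uniformly integrable. Finally, $\xi_0(m)$ is independent of $(A,B)$. By the Cameron--Martin formula, $A$ is the density of $\xi$ with respect to $\xi_0$ and $B/A=\E[\Pi\mid\xi]$. Hence $\mathcal J_n\to\I$.

\emph{Step 5: the lower bound for growing $J$.} Use the path with coefficient $b+N_nt$. In Design U its density is exactly $1+t'\E[s^r\mid O]$. In Design P, \eqref{eq:tilt} gives
\[
\chi=t'N_n'\bar D+O(\|t\|^2/\sqrt J),\qquad|\chi|\le K\|t\|/\sqrt J .
\]
Given $\omega$, the terms of order two and higher in $\prod_j(1+\chi r_j)$ have second moment
\[
(1+\chi^2\E[r^2\mid\omega])^J-1-J\chi^2\E[r^2\mid\omega]\le K\|t\|^4 .
\]
Conditioning on $O$, the expansion in Lemma~\ref{lem:lam} holds with $s_n=\E[N_n's^r\mid O]$, whose fourth moment is bounded. For a large clipping level $M$, $s_n$ is arbitrarily close in $L^2$ to $\E[N_n's^c\mid O]$, uniformly in $n$. For bounded $\sqrt n\,t$, the path lies in $\cN_{n,\epsilon}$ when $n$ is large. Apply Lemma~\ref{lem:lam} along subsequences on which $\Var(s_n)$ converges, and then let $M\to\infty$. By Step 4, this gives \eqref{eq:lam} and completes the proof.
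\end{proof}

\subsection{Proofs for the Comparison}

\begin{proof}[Proof of Proposition~\ref{prop:post}]
For the lower bound in part 1, take $h_j=J\,\E[a'\bar D\mid\mathcal G_{j-1}]/\E[v\mid\mathcal G_{j-1}]$. The terms $m_jh_j$ are martingale differences. Both $a'G(h)$ and $\E[(Th)^2]$ therefore equal $\sum_{k<J}a'\mathcal R_ka$.

For the upper bound, averaging over permutations lets us restrict \eqref{eq:info} to a common symmetric $h$. Then
\[
\E[m_1m_2h_1h_2\mid\omega]=\E\big[\E[m_2h_1\mid\omega,Z_3,\dots,Z_J]^2\mid\omega\big]\ge0 ,
\]
so that
\begin{equation}\label{eq:upper}
2a'G(h)-\E[(Th)^2]\le2\E[a'\bar Dh_1]-\E[vh_1^2]/J\le J\,a'\mathcal R_{J-1}a .
\end{equation}

In part 2, the first inequality in \eqref{eq:upper} is an equality whenever $h_1$ depends only on $\tilde X_{-1}$. Also $\E[\bar D\mid Z_{-1}]=\E[\bar D\mid\tilde X_{-1}]$, so the stated instrument attains the upper bound. Inverting the $2\times2$ matrix $J\mathcal R_{J-1}$ gives $V$. Over linear instruments, the middle expression in \eqref{eq:upper} is maximized by $J/\sigma^2$ times the linear projection of $a'\bar D$. By independence, this projection also involves only $\tilde X_{-1}$, so equality again holds.
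\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Let $W=1$, and let $\theta$ equal $\mu$ with probability $\mu^{-3}$ and zero otherwise. As $\mu\to\infty$, $\Var(\theta)\sim1/\mu$. Let all errors below be independent standard normal. The rule $\mu\mathbf 1\{\theta+\epsilon>\mu/2\}$ predicts $\theta$ with mean squared error at most $\mu^2e^{-\mu^2/8}$. Hence $\Var(\E[\theta\mid\theta+\epsilon])\sim1/\mu$.

In Design P, let $X_j=\theta+\epsilon_j$ and $Y_j=\beta X_j+m_j$. Proposition~\ref{prop:post} gives $V=O(\mu)$. It also shows that the best linear variance is at least $\{J(J-1)\Var(\theta)^2\}^{-1}$, which is of order $\mu^2$.

In Design U, let $X_j=\theta+\epsilon_j$ and $Y=\beta\theta+u$. The moments $m_1(\E[\theta\mid X_2],1)'$ give $V\le(1+\beta^2)/\Var(\E[\theta\mid X_2])=O(\mu)$. Linear instruments give a just-identified estimator with variance $\E[(Th)^2]/\Var(\theta)^2$, where $h_j$ is the centered mean of $X_{-j}$. The first inequality in \eqref{eq:coercive} gives $\E[(Th)^2]\ge1/J$, so this variance is at least of order $\mu^2$.

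For each $\mu$, both assumptions hold with suitable constants.
\end{proof}

\section{Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:div}
For $j\le J$, let $Q_j\ge c\nu_j$ be probability laws, and let $e_j$ satisfy $Q_je_j^2\le K$ and $\nu_je_j^2\ge c$. For $\psi\in L^2(\bigotimes_jQ_j)$, define
\[
\Lambda_j\psi=\frac{\int\psi\,e_j(z_j)\,d\nu_j(z_j)}{\nu_je_j^2},\qquad h_j=\Lambda_j\prod_{l<j}(I-e_l\Lambda_l)\psi .
\]
Then $h_j$ does not depend on $z_j$, and $\|h_j\|\le K'\|\psi\|$ with $K'$ depending only on $(c,K,J)$. If $\psi$ is orthogonal to every product $\bigotimes_jg_j$ with $g_j\perp e_j$ in $L^2(Q_j)$, then $\psi=\sum_je_jh_j$.
\end{lemma}

\begin{proof}
The operator $\Lambda_j$ takes the $Q_j$ inner product with $\rho_j=e_j(d\nu_j/dQ_j)/\nu_je_j^2$. We have $\|\rho_j\|\le1/c$ and $\ip{\rho_j}{e_j}=1$, which gives the norm bound. The adjoint of $I-e_j\Lambda_j$ maps $g$ to $g-\rho_j\ip{e_j}g$, which is orthogonal to $e_j$. So $\prod_j(I-e_j\Lambda_j)\psi$ is orthogonal to all product functions, and it is zero. The identity $\psi-\prod_j(I-e_j\Lambda_j)\psi=\sum_je_jh_j$ follows by telescoping.
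\end{proof}

\begin{lemma}\label{lem:lam}
Suppose that, for small $t\in\R^d$, $dP_{n,t}/dP_{n,0}=1+t's_n+\Delta_{n,t}$. Suppose that under $P_{n,0}$ we have $\E s_n=0$, $\E\|s_n\|^4\le K$, $\E\Delta_{n,t}^2\le K\|t\|^4$ and $\Var(s_n)\to I_0\succ0$. Then any estimators $\tilde t_1$ based on $n$ i.i.d.\ observations satisfy
\[
\lim_{M\to\infty}\liminf_n\sup_{\|t\|\le M/\sqrt n}\E_{P_{n,t}}L\big(\sqrt n(\tilde t_1-t_1)\big)\ge\E L\big(N(0,(I_0^{-1})_{11})\big).
\]
\end{lemma}

\begin{proof}
Put $t=x/\sqrt n$ and $U_i=t's_{ni}+\Delta_{n,t,i}$. The sum of the $\Delta_{n,t,i}$ has mean zero and variance $O(1/n)$. Also $\max_i|U_i|\to_p0$ and $\sum_iU_i^2\to_px'I_0x$. Hence
\[
\sum_i\log(1+U_i)=x'n^{-1/2}\sum_is_{ni}-\tfrac12x'I_0x+o_p(1).
\]
By Lyapunov's theorem, the experiments are locally asymptotically normal with information $I_0$. The assertion is then the H\'ajek--Le Cam minimax theorem \citep[Theorem~3.11.5]{vdvw}.
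\end{proof}

\begin{lemma}\label{lem:gmm}
For each $n$, let $(\Phi_i,\Gamma_i)$ be i.i.d., where $\Phi_i$ is a centered vector of any dimension and $\Gamma_i$ has $d$ columns. Put $\Sigma=\E\Phi\Phi'$ and $G=\E\Gamma$. Suppose that, with Euclidean and Frobenius norms:
\begin{enumerate}
\item[(i)] $\E\|\Phi\|^4+\E\|\Gamma\|^4\le K$.
\item[(ii)] $\|G'x\|^2\le Kx'\Sigma x$ for all $x$.
\item[(iii)] For some $\I\succ0$ and every $\eta>0$, there are matrices $H_n$ of bounded norm with $G'H_n+H_n'G-H_n'\Sigma H_n\succeq\I-\eta I$ for large $n$.
\end{enumerate}
Let $\hat t$ be the estimator of Section~\ref{sec:est} applied to the moments $\Phi_i-\Gamma_it$, and let $\hat\Omega/n$ be its sandwich variance estimator. Put $\lambda=n^{-1/5}\mathrm{tr}\,\Sigma$, $H=(\Sigma+\lambda I)^{-1}G$ and $\Omega_n=(G'H)^{-1}H'\Sigma H(G'H)^{-1}$. Then the eigenvalues of $\Omega_n$ are bounded away from zero, and
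\[
\Omega_n^{-1/2}\sqrt n\,\hat t\to_dN(0,I),\qquad\hat\Omega-\Omega_n\to_p0,\qquad\Omega_n\preceq\I^{-1}+o(1)I .
\]
\end{lemma}

\begin{proof}
By (iii), the eigenvalues of $G'G$ are bounded away from zero. With (i) and (ii), this shows that $\mathrm{tr}\,\Sigma$ is bounded above and away from zero. So $\lambda$ is of exact order $n^{-1/5}$.

Put $F=G'H=H'\Sigma H+\lambda H'H$. Completing the square gives
\[
F\succeq G'H_n+H_n'G-H_n'(\Sigma+\lambda I)H_n,
\]
so $F\succeq\I-o(1)I$. For a unit vector $a$, condition (ii) with $x=Ha$ gives
\[
(a'Fa)^2\le K\,a'H'\Sigma Ha\le K\,a'Fa .
\]
Thus $F$ and $H'\Sigma H$ have eigenvalues bounded above and away from zero, and $\|H\|=O(n^{1/10})$. Also $\Omega_n\preceq F^{-1}\preceq\I^{-1}+o(1)I$.

By (i), the sample mean $\bar\Phi$ and $\hat G-G$ are $O_p(n^{-1/2})$ in norm. The same is then true of the preliminary estimator, of $\hat\Sigma-\Sigma$, and of $\mathrm{tr}\,\hat\Sigma-\mathrm{tr}\,\Sigma$. With $\hat\lambda=n^{-1/5}\mathrm{tr}\,\hat\Sigma$,
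\[
\hat H-H=(\hat\Sigma+\hat\lambda I)^{-1}\big[\hat G-G-(\hat\Sigma-\Sigma+(\hat\lambda-\lambda)I)H\big]=O_p(n^{1/5-1/2+1/10})=O_p(n^{-1/5}).
\]
Therefore $\hat H'\hat G=F+o_p(1)$ and $\sqrt n\,\hat t=F^{-1}\sqrt n\,H'\bar\Phi+o_p(1)$. Since $n^{-1}\E\|H'\Phi\|^4=O(n^{-3/5})$, Lyapunov's theorem gives the normal limit.

The sample second-moment matrix of $\Phi_i-\Gamma_i\hat t$ is $\Sigma+O_p(n^{-1/2})$. The middle matrix of the sandwich is therefore $H'\Sigma H+O_p(n^{-1/10})$, which gives $\hat\Omega-\Omega_n\to_p0$.
\end{proof}

\end{document}
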